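\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\norm}[1]{\|#1\|}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{Metastability of the Isochronal Phase of Stochastic PDE\\
and Integral Equations: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

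\begin{document}
\maketitle

\begin{abstract}
Weak noise makes a pattern in an evolution equation wander along a stable manifold of equilibria. Adams and MacLaurin showed that, for noise of amplitude $\sigma$, time averages of the pattern's isochronal phase are described by one probability measure on all time scales between $\sigma^{-2}$ and $\exp(C\sigma^{-2})$. We give a short proof of their theorem, with its exponential error bound and without requiring trace class noise. The regularity of the isochron map and the It\^o formula for the phase are proved along the way. The theorem then follows by applying the exponential martingale inequality to finitely many test functions.
\end{abstract}

\section{Introduction}

This paper concerns the long-time statistics of a pattern perturbed by weak noise, such as a bump in a neural field or a stationary solution of a reaction-diffusion system. Its purpose is to simplify the proof of the main theorem of Adams \& MacLaurin \cite[Theorems B and 4.2]{AM}.

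The framework is the stochastic evolution equation
\begin{equation}\label{eq:SDE}
dX_t=\big(AX_t+N(X_t)\big)\,dt+\sigma B(X_t)\,dW_t .
\end{equation}
Here $W$ is a cylindrical Wiener process on a Hilbert space $H$, and the nonlinearity $N$ acts on a Banach space $E\subset H$. Let $\phi_t$ be the flow of \eqref{eq:SDE} with $\sigma=0$. As in \cite[Section 4]{AM}, the possible positions of the pattern form a stable manifold $\Gamma=\{\gamma_\alpha\}_{\alpha\in\cS}$ of fixed points of $\phi_t$.

For $x$ near $\Gamma$, the \emph{isochron map} $\pi$ is defined by $\phi_t(x)\to\gamma_{\pi(x)}$ as $t\to\infty$. The \emph{isochronal phase} is $\pi_t=\pi(X_t)$. We follow it up to the time
\[
\tau_\delta=\inf\{t\ge0:\norm{X_t-\gamma_{\pi_t}}_E\ge\delta\},
\]
starting from a point $X_0$ of $\Gamma_\delta=\{x:\norm{x-\gamma_{\pi(x)}}_E\le\delta\}$.

The results and related work are described in Sections \ref{sec:Results} and \ref{sec:Lit}. Section \ref{sec:Setup} lists the assumptions and compares them with those of \cite{AM}. The proof occupies Sections \ref{sec:Iso} and \ref{sec:Erg}, and the appendix treats the exit time.

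\subsection{Results}\label{sec:Results}

The first result is the tool on which the second rests.

\begin{mainthm}
Under Assumptions {\bf A}--{\bf E}, the map $\pi$ is $C^2$ near $\Gamma$ in $E$. For smooth $f$, the process $f(\pi_t)$ obeys the It\^o formula \eqref{eq:Ito} up to time $\tau_\delta$.
\end{mainthm}

The main theorem of \cite{AM} takes as a hypothesis the exit estimate
\begin{equation}\label{eq:exit}
\pr(\tau_\delta\le t)\le t\exp(-c\sigma^{-2}\delta^2)\qquad\text{for small }\sigma,\delta .
\end{equation}
We need it only for $t$ larger than a constant, and only for the second assertion below. The appendix proves it directly in the principal cases.

\begin{mainthm}\label{thm:B}
Under Assumptions {\bf A}--{\bf F}, the diffusion \eqref{eq:reduced} on $\cS$ has a unique invariant probability measure $P_*$. Given $\epsilon,M>0$, there are $\delta_\epsilon,C_\epsilon,T_\epsilon>0$ such that
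\begin{equation}\label{eq:B}
\pr\left(\Big|\frac1t\int_0^tg(\pi_s)\,ds-P_*(g)\Big|<\epsilon,\ t<\tau_\delta\right)
\ge1-\pr(\tau_\delta\le t)-e^{-C_\epsilon\sigma^2t}
\end{equation}
whenever $g$ is $M$-Lipschitz, $\delta\le\delta_\epsilon$ and $\sigma^2t\ge T_\epsilon$.

If \eqref{eq:exit} holds and $0<C<c$, the probability on the left therefore tends to one as $\sigma\to0$, along any times with $\sigma^2t_\sigma\to\infty$ and $t_\sigma\le\exp(C\sigma^{-2}\delta^2)$.
\end{mainthm}

Inserting \eqref{eq:exit} in \eqref{eq:B} gives the inequality of \cite[Theorem 4.2]{AM}. With a factor $2$ before the last exponential, \eqref{eq:B} holds for every $t>0$. Some such correction at small times is unavoidable (Remark \ref{rmk:small}).

Each of the three stages of the proof in \cite{AM} is replaced by a shorter argument.
\begin{enumerate}
\item In \cite{AM}, $\pi$ is built by a contraction argument, and formulas for its derivatives are estimated in a basis adapted to the linearized flow. We use the inverse function theorem once, and bound the derivatives through the identity $\pi=\pi\circ\phi_1$.
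\item In \cite{AM}, the It\^o formula comes from a Taylor expansion along partitions. We smooth the solution and apply the usual Hilbert space formula.
\item In \cite{AM}, $\pi_t$ is coupled to the reduced diffusion on blocks of length $O(\sigma^{-2})$. An ergodic theorem is applied on each block, and conditional exponential moments are iterated. We use no coupling, blocks or ergodic theorem. If the occupation measure is far from $P_*$, then one of finitely many martingales is abnormally large.
\end{enumerate}

\subsection{Literature}\label{sec:Lit}

Isochrons go back to Winfree \cite{W} and Guckenheimer \cite{G}. Katzenberger \cite{K} applied It\^o's formula to the limit map of a flow to obtain diffusions on manifolds of equilibria. Giacomin, Poquet \& Shapira \cite{GPS} found the long-time phase drift of finite-dimensional oscillators. The closest precursor of \cite{AM} is MacLaurin \cite{M}, who obtains exit and occupation estimates when $\Gamma$ is a group orbit.

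The closest later work is Adams \cite{A}, which gives another proof of the regularity of $\pi$ and of the It\^o formula. It treats additive noise, takes $N\in C^4$, assumes an eigenbasis of $A$ when the noise is white in space, and also works with partitions. The idea of differentiating the invariance of $\pi$ and then using Gr\"onwall's inequality, in Lemma \ref{lem:weak}, is taken from there. Kuehn \& van Winden \cite{KvW} use that It\^o formula to prove synchronization of pulses. Both \cite{AM} and \cite{A} also state It\^o formulas for manifolds of moving patterns. These play no part in the metastability theorem, and we do not treat them.

The other devices used here are also known. Lemma \ref{lem:pi} adapts Irwin's sequence space proof of the stable manifold theorem \cite{I}; see Falconer \cite{F} and Pr\"uss, Simonett \& Wilke \cite{PSW} for related results. Writing a trace as an expectation follows \cite[Lemma 2.3]{BNVW}, and smoothing a mild solution before applying It\^o's formula is standard \cite{DPZ}. The finite covering in Section \ref{sec:Erg} is that of the Donsker--Varadhan upper bound \cite{DV}. Lamberton \& Pag\`es \cite{LP} identify limits of occupation measures by martingales and Echeverr\'ia's theorem. The restarting argument in the appendix follows \cite{M} and van Winden \cite{vW}. Our contribution is to combine these into a short proof of Theorem \ref{thm:B}.

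\section{Setup}\label{sec:Setup}

Let $E\hookrightarrow H$ be a continuous embedding of a separable Banach space in a separable Hilbert space. Fix an orthonormal basis $\{e_k\}\subset E$ of $H$, and write $W=\sum_ke_kW^k$. The letter $C$ denotes constants that may change from line to line.

\begin{itemize}
\item[\bf A.] $N:E\to E$ is $C^3$ in the Fr\'echet sense.
\item[\bf B.] $A$ generates a $C_0$-semigroup of contractions $\Lambda_t$ on $H$, which restricts to a $C_0$-semigroup of contractions on $E$. Moreover $D(A)\subset E$.
\end{itemize}
The local flow on $E$ is given by $\phi_t(x)=\Lambda_tx+\int_0^t\Lambda_{t-s}N(\phi_s(x))\,ds$. By the usual smooth dependence on initial data, it is $C^3$ in $x$ and its derivatives solve the differentiated equations.

\begin{itemize}
\item[\bf C.] $\cS\subset\R^m$ is a compact connected smooth manifold without boundary. The map $\alpha\mapsto\gamma_\alpha$ is a smooth embedding of $\cS$ in $E$, and $\phi_t(\gamma_\alpha)=\gamma_\alpha$ for all $t$ and $\alpha$.
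\item[\bf D.] There are bounded projections $P_\alpha$ of $E$ onto the tangent spaces $T_{\gamma_\alpha}\Gamma$, and $b>0$, such that $V_\alpha(t)=D\phi_t(\gamma_\alpha)-P_\alpha$ satisfies $\norm{V_\alpha(t)}_{L(E)}\le Ce^{-bt}$.
\end{itemize}

We measure the noise only after the semigroup has smoothed it. For $u\in E$, put
\[
|u|_*^2=\int_0^1\norm{\Lambda_tu}_E^2\,dt .
\]
Fix an orthonormal sequence $(\xi_k)$ of real random variables on an auxiliary probability space, with expectation $\Ex'$. For a finitely supported sequence $\bu=(u_k)$ in $E$, define the norm
\[
[\bu]=\Big(\Ex'\Big|\sum_k\xi_ku_k\Big|_*^2\Big)^{1/2}.
\]
Let $\cE$ be the space of sequences in $E$ whose truncations are Cauchy in this norm, and extend $[\,\cdot\,]$ to $\cE$ by taking limits. Each element of $\cE$ is the limit of its truncations.

\begin{itemize}
\item[\bf E.] $B$ maps $E$ to $L(H)$, and the following hold.
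\begin{itemize}
\item[(i)] Each $x\mapsto B(x)e_k$ is continuous from $E$ to $E$, and $\norm{\Lambda_tB(x)}_{HS}\le K(t)$ with $K\in L^2_{loc}[0,\infty)$.
\item[(ii)] For some choice of $(\xi_k)$, the map $x\mapsto\bB(x)=(B(x)e_k)_k$ is continuous from a neighbourhood of $\Gamma$ into $\cE$.
\end{itemize}
\end{itemize}
The ellipticity condition {\bf F} is stated in Section \ref{sec:Erg}. Throughout, $X$ is any mild solution of \eqref{eq:SDE} with continuous paths in $E$; that is, $X$ is adapted and
\[
X_t=\Lambda_tX_0+\int_0^t\Lambda_{t-s}N(X_s)\,ds+\sigma\int_0^t\Lambda_{t-s}B(X_s)\,dW_s .
\]

\subsection{Applications}\label{sec:App}

This subsection checks that nothing is lost relative to \cite{AM}. It is not used in the proof of Theorem \ref{thm:B}.

Assumptions {\bf A}--{\bf D}, {\bf E}(i) and {\bf F} are among those of \cite{AM}. Two points are tacit there: strong continuity on $E$, which is needed for flows to be continuous in $E$, and connectedness, which is needed for $P_*$ to be unique. In place of {\bf E}(ii), that paper assumes that
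\begin{equation}\label{eq:HS}
\norm{\Lambda_t(B(x)-B(y))}_{HS}\le K(t)\norm{x-y}_H ,
\end{equation}
that $V_\alpha(t)$ is bounded on $H$, and that $\norm{V_\alpha(t)e_{\alpha,k}}_E\le Ce^{-\lambda_kt}$ for certain orthonormal bases $\{e_{\alpha,k}\}\subset E$ of $H$. It also imposes a series condition on $b_{kj}(x)=\langle e_{\pi(x),k},B(x)e_j\rangle$, which we read as
\begin{equation}\label{eq:series}
\lim_{p\to\infty}\ \sup_{x\in\Gamma_\delta}\ \sum_{j\ge p}\sum_{k,l}\frac{|b_{kj}(x)\,b_{lj}(x)|}{\lambda_k+\lambda_l}=0 .
\end{equation}
The condition is printed in \cite{AM} without absolute values and with the limit inside the supremum, but \eqref{eq:series} is the form in which it is used \cite[proof of Lemma 3.12]{AM}.

\begin{lemma}
These hypotheses imply {\bf E}(ii).
\end{lemma}
\begin{proof}
Take $\xi_k$ with disjoint supports, so that $[\bu]^2=\sum_k|u_k|_*^2$. For $u\in E$, let $w=u-P_\alpha u$. Tangent vectors are fixed by $D\phi_t(\gamma_\alpha)$, so $D\phi_t(\gamma_\alpha)w=V_\alpha(t)u$. Hence
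\[
\Lambda_tw=V_\alpha(t)u-\int_0^t\Lambda_{t-s}DN(\gamma_\alpha)V_\alpha(s)u\,ds,
\qquad |w|_*^2\le C\int_0^1\norm{V_\alpha(t)u}_E^2\,dt .
\]
The unit tangent bundle of $\Gamma$ is compact, so $|\eta|_*^2\le C\int_0^1\norm{\Lambda_t\eta}_H^2\,dt$ for all tangent vectors $\eta$. Taking $\eta=u-w$, we get $|u|_*^2\le C\int_0^1(\norm{\Lambda_tu}_H^2+\norm{V_\alpha(t)u}_E^2)\,dt$. Now put $u=B(x)e_j$ and $\alpha=\pi(x)$, and expand $u$ in the basis $\{e_{\alpha,k}\}$:
\[
|B(x)e_j|_*^2\le C\int_0^1\norm{\Lambda_tB(x)e_j}_H^2\,dt+C\sum_{k,l}\frac{|b_{kj}(x)\,b_{lj}(x)|}{\lambda_k+\lambda_l}.
\]
By \eqref{eq:HS} and \eqref{eq:series}, the sum over $j$ converges uniformly on compact subsets of $\Gamma_\delta$. Each entry of $\bB$ is continuous, so $\bB$ is continuous.
\end{proof}

\begin{rmk}\label{rmk:EX}
In two important cases no series condition is needed, in either form.

(a) Let $E=H$. Then $[\bB(x)-\bB(y)]^2=\int_0^1\norm{\Lambda_t(B(x)-B(y))}_{HS}^2\,dt$, so \eqref{eq:HS} gives {\bf E}(ii).

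(b) Let $H=L^2(\T;\R^n)$, $E=C(\T;\R^n)$ and $A=\Delta-1$, and let $B:E\to L(H)$ be bounded and continuous and satisfy {\bf E}(i). This covers multiplicative space-time white noise. Take the $\xi_k$ independent and Gaussian. For $S\in L(H)$ and $t\le1$, let $z$ be a finite sum of terms $\xi_k\Lambda_tSe_k$. By the $L^2$ bounds on the heat kernel, $z$ and $z'$ have pointwise variances at most $C\norm S^2t^{-1/2}$ and $C\norm S^2t^{-3/2}$. Since $\norm z_E^4\le C\int_\T(|z|^4+|z|^3|z'|)$, it follows that $\Ex'\norm z_E^2\le C\norm S^2t^{-3/4}$, which is integrable in $t$. For tails of the series the variances tend to zero. Dominated convergence gives $\bB(x)\in\cE$ and $[\bB(x)-\bB(y)]\le C\norm{B(x)-B(y)}_{L(H)}$.
\end{rmk}

\section{The Isochron Map \& Its It\^o Formula}\label{sec:Iso}

We first construct $\pi$, then show that its derivatives are bounded for the weak norm $|\cdot|_*$, and finally deduce the It\^o formula. Write $\rho(x)$ for the distance in $E$ from $x$ to $\Gamma$. As $\Gamma$ is compact, each of its neighbourhoods contains a tube $\{\rho<r\}$. In particular, a map that is continuous near $\Gamma$ is bounded on some tube.

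\begin{lemma}\label{lem:pi}
Assume {\bf A}--{\bf D}. There are $C_0\ge1$ and a $C^2$ map $\pi$ from a neighbourhood of $\Gamma$ to $\cS$ such that
\begin{equation}\label{eq:decay}
\norm{\phi_t(x)-\gamma_{\pi(x)}}_E\le C_0e^{-bt/2}\rho(x),\qquad t\ge0 .
\end{equation}
\end{lemma}
\begin{proof}
Let $\cY$ be the Banach space of sequences $v=(v_n)_{n\ge0}$ in $E$ with $\norm v_\cY=\sup_ne^{bn/2}\norm{v_n}_E<\infty$. Fix $\beta\in\cS$. For $(\alpha,v)$ near $(\beta,0)$ in $\cS\times\cY$, define a sequence $\Psi(\alpha,v)$ by
\[
\Psi_0=\gamma_\alpha+v_0,\qquad \Psi_{n+1}=\gamma_\alpha+v_{n+1}-\phi_1(\gamma_\alpha+v_n).
\]
Thus $\Psi(\alpha,v)=(x,0,0,\dots)$ means that $\phi_n(x)=\gamma_\alpha+v_n$ for every $n$.

We have $\Psi_{n+1}=v_{n+1}-Q(\alpha,v_n)v_n$, where $Q(\alpha,w)=\int_0^1D\phi_1(\gamma_\alpha+sw)\,ds$ is $C^2$. Since $v_n\to0$, the points $(\alpha,v_n)$ lie in a compact set. So $Q$, $DQ$ and $D^2Q$ are bounded and continuous at these points, uniformly in $n$. Hence $(\alpha,v)\mapsto(Q(\alpha,v_n))_n$ is $C^2$ into $\ell^\infty(L(E))$, and $\Psi$ is $C^2$ into $\cY$.

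Write $U=D\phi_1(\gamma_\beta)$ and $P=P_\beta$, and identify $T_\beta\cS$ with the range of $P$, on which $U$ is the identity. Then
\[
D\Psi(\beta,0)[\eta,w]=(\eta+w_0,\ w_1-Uw_0,\ w_2-Uw_1,\ \dots).
\]
This equals $r\in\cY$ exactly when $\eta+w_n=\sum_{k\le n}U^{n-k}r_k$ for all $n$. There is at most one solution with $w_n\to0$, and one is given by
\[
\eta=\sum_{k\ge0}Pr_k,\qquad w_n=\sum_{k\le n}(U^{n-k}-P)r_k-\sum_{k>n}Pr_k .
\]
Indeed, $\norm{U^j-P}\le Ce^{-bj}$ gives $\norm w_\cY\le C\norm r_\cY$. So $D\Psi(\beta,0)$ is an isomorphism.

By the inverse function theorem, $(\pi(x),v(x))=\Psi^{-1}(x,0,0,\dots)$ is $C^2$ and Lipschitz for $x$ near $\gamma_\beta$. As $v$ vanishes on $\Gamma$, we have $\norm{v(x)}_\cY\le C\rho(x)$ on a smaller ball. This is \eqref{eq:decay} for integer $t$, and Gr\"onwall's inequality fills in the other times. Since \eqref{eq:decay} determines $\pi(x)$, the local definitions agree, and finitely many of the balls cover $\Gamma$.
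\end{proof}

By \eqref{eq:decay}, $\pi(\gamma_\alpha)=\alpha$ and $\pi\circ\phi_t=\pi$ near $\Gamma$. Fix $\delta_0>0$ so small that, with $\cU=\{\rho<3\delta_0\}$,
\begin{itemize}
\item $\bB:\cU\to\cE$ is bounded and continuous;
\item $N$, $\pi$ and their first two derivatives are defined and bounded on $\{\rho<3C_0\delta_0\}$, which contains every orbit starting in $\cU$.
\end{itemize}
From now on $\delta\le\delta_0$. For the rest of this section, fix $f\in C^\infty(\cS)$ and let $F=f\circ\pi$.

\begin{lemma}\label{lem:weak}
For $x\in\cU$ and $u,v\in E$,
\[
|DF(x)u|\le C|u|_*,\qquad |D^2F(x)[u,v]|\le C|u|_*|v|_* .
\]
\end{lemma}
\begin{proof}
The functions $u_t=D\phi_t(x)u$, $v_t=D\phi_t(x)v$ and $z_t=D^2\phi_t(x)[u,v]$ satisfy
\begin{align*}
u_t&=\Lambda_tu+\int_0^t\Lambda_{t-s}DN(\phi_s(x))u_s\,ds,\\
z_t&=\int_0^t\Lambda_{t-s}\big(DN(\phi_s(x))z_s+D^2N(\phi_s(x))[u_s,v_s]\big)\,ds .
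\end{align*}
Gr\"onwall's inequality gives $\norm{u_t-\Lambda_tu}_E\le C\int_0^1\norm{\Lambda_su}_E\,ds\le C|u|_*$ for $t\le1$. Also $\norm{\Lambda_1u}_E\le|u|_*$, because $\norm{\Lambda_tu}_E$ is nonincreasing. Therefore
\[
\norm{u_1}_E\le C|u|_*,\qquad \int_0^1\norm{u_t}_E^2\,dt\le C|u|_*^2,
\]
and likewise for $v$. A second use of Gr\"onwall's inequality gives $\norm{z_1}_E\le C\int_0^1\norm{u_s}_E\norm{v_s}_E\,ds\le C|u|_*|v|_*$. To conclude, differentiate $F=F\circ\phi_1$. With $y=\phi_1(x)$,
\[
DF(x)u=DF(y)u_1,\qquad D^2F(x)[u,v]=D^2F(y)[u_1,v_1]+DF(y)z_1.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:trace}
The maps
\[
T_1(x,\bu)=(DF(x)u_k)_k\in\ell^2,\qquad T_2(x,\bu)=\sum_kD^2F(x)[u_k,u_k]
\]
are well defined and continuous on $\cU\times\cE$, and $\norm{T_1(x,\bu)}_{\ell^2}^2+|T_2(x,\bu)|\le C[\bu]^2$.
\end{cor}
\begin{proof}
For finitely supported $\bu$ and $\bv$, orthonormality of the $\xi_k$ and Lemma \ref{lem:weak} give
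\[
\Big|\sum_kD^2F(x)[u_k,v_k]\Big|=\Big|\Ex'D^2F(x)\Big[\sum_k\xi_ku_k,\sum_k\xi_kv_k\Big]\Big|\le C[\bu][\bv].
\]
In the same way, $\sum_k(DF(x)u_k)^2\le C[\bu]^2$. For $\bu\in\cE$ the truncations of $T_1$ and $T_2$ thus converge uniformly in $x$. The limits are continuous in $x$, and they are locally Lipschitz in $\bu$, uniformly in $x$.
\end{proof}

\subsection{The It\^o Formula}

By Corollary \ref{cor:trace}, the function
\[
\cG f(x)=\frac12\sum_kD^2F(x)[B(x)e_k,B(x)e_k]
\]
is bounded and continuous on $\cU$.

\begin{thm}\label{thm:Ito}
Assume {\bf A}--{\bf E}. Almost surely, for all $t\ge0$,
\begin{equation}\label{eq:Ito}
f(\pi_{t\wedge\tau_\delta})=f(\pi_0)+\sigma^2\int_0^{t\wedge\tau_\delta}\cG f(X_s)\,ds+\sigma M^f_t .
\end{equation}
Here $M^f_t=\sum_k\int_0^{t\wedge\tau_\delta}DF(X_s)B(X_s)e_k\,dW^k_s$ is a continuous martingale with $\langle M^f\rangle_t\le q_ft$, and $q_f$ does not depend on $\sigma$, $\delta$ or $X_0$.
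\end{thm}
\begin{proof}
The claims about $M^f$ follow from Corollary \ref{cor:trace}.

For $h>0$ let $R=h^{-1}\int_0^h\Lambda_s\,ds$. This operator maps $H$ into $D(A)\subset E$, so it is bounded from $H$ to $E$ by the closed graph theorem. Moreover $AR=(\Lambda_h-I)/h$ is bounded, and $\norm{RB(x)}_{HS}\le h^{-1}\int_0^hK$. Hence $RX$ is a mild solution of
\[
d(RX)=\big(ARX+RN(X)\big)\,dt+\sigma RB(X)\,dW
\]
with continuous paths in $D(A)$. It is therefore a strong solution \cite[Chapter 6]{DPZ}, that is, an It\^o process in $H$.

It\^o's formula holds for any $C^2$ function of an It\^o process in a Hilbert space \cite[Theorem 2.4]{BNVW}. We apply it to $F\circ R$, which is $C^2$ on the open set $R^{-1}\cU\subset H$. Put
\[
J=R^2,\qquad Y=JX,\qquad \theta_h=\tau_\delta\wedge\inf\{s:\norm{Y_s-X_s}_E\ge\delta_0\}.
\]
Before $\theta_h$ we have $\rho(Y)\le2\delta_0$, so $RX$ stays in a closed subset of $R^{-1}\cU$, and
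\begin{equation}\label{eq:approx}
\begin{split}
dF(Y)={}&DF(Y)[AY+JN(X)]\,dt+\frac{\sigma^2}2T_2(Y,J\bB(X))\,dt\\
&+\sigma\sum_kT_1(Y,J\bB(X))_k\,dW^k .
\end{split}
\end{equation}

The unbounded term $AY$ can be eliminated. Since $Y\in R(E)$, it lies in the domain of the generator of $\Lambda_t$ on $E$. So $s\mapsto\phi_s(Y)$ has right derivative $AY+N(Y)$ in $E$ at $s=0$. As $F$ is constant along orbits, $DF(Y)[AY+N(Y)]=0$. The first integrand in \eqref{eq:approx} therefore equals $DF(Y)[JN(X)-N(Y)]$.

Now let $h\to0$. The operators $J$ are contractions on $E$ that tend strongly to the identity. They commute with $\Lambda_t$, so they are also contractions on $\cE$. There too they tend strongly to the identity, since finitely supported sequences are dense. The path $X([0,t])$ is compact in $E$, so $Y\to X$ uniformly on $[0,t]$, and almost surely $t\wedge\theta_h=t\wedge\tau_\delta$ for small $h$.

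By Corollary \ref{cor:trace}, the three integrands in \eqref{eq:approx} are bounded uniformly in $h$ before $\theta_h$. They converge pointwise to $0$, $\sigma^2\cG f(X)$ and $\sigma T_1(X,\bB(X))$, the last in $\ell^2$. Bounded convergence and It\^o's isometry give \eqref{eq:Ito}.
\end{proof}

\section{Concentration \& Metastability of the Phase}\label{sec:Erg}

Evaluating the coefficients of \eqref{eq:Ito} on $\Gamma$ and rescaling time leads to the reduced equation of \cite{AM},
\begin{equation}\label{eq:reduced}
d\hat\pi_t=\mathcal V(\hat\pi_t)\,dt+\sum_k\mathcal B_k(\hat\pi_t)\,dW^k_t ,
\end{equation}
where, regarding $\pi$ as a map into $\R^m$,
\[
\mathcal B_k(\alpha)=D\pi(\gamma_\alpha)B(\gamma_\alpha)e_k,\qquad
\mathcal V(\alpha)=\frac12\sum_kD^2\pi(\gamma_\alpha)[B(\gamma_\alpha)e_k,B(\gamma_\alpha)e_k].
\]
We make the same nondegeneracy assumption as \cite[Section 4]{AM}.
\begin{itemize}
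\item[\bf F.] For each $\alpha\in\cS$, the vectors $\mathcal B_k(\alpha)$ span $T_\alpha\cS$.
\end{itemize}

Give $\cS$ its geodesic distance. For probability measures on $\cS$, let $d(\mu,\nu)$ be the supremum of $|\mu(g)-\nu(g)|$ over $1$-Lipschitz functions $g$. This metric induces weak convergence, so the space of probability measures is compact. For $t<\tau_\delta$, define the occupation measure $\mu_t$ by $\mu_t(g)=t^{-1}\int_0^tg(\pi_s)\,ds$.

\begin{thm}\label{thm:main}
Assume {\bf A}--{\bf F}. Equation \eqref{eq:reduced} defines a diffusion that stays on $\cS$ and has a unique invariant probability measure $P_*$. For every $\epsilon>0$ there are $\delta_\epsilon,C_\epsilon,T_\epsilon>0$ such that
\begin{equation}\label{eq:main}
\pr\big(d(\mu_t,P_*)\ge\epsilon,\ t<\tau_\delta\big)\le e^{-C_\epsilon\sigma^2t}
\end{equation}
for all $\sigma>0$, $\delta\le\delta_\epsilon$, $X_0\in\Gamma_\delta$ and $t\ge T_\epsilon\sigma^{-2}$. With $2e^{-C_\epsilon\sigma^2t}$ on the right, the bound holds for all $t>0$.
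\end{thm}

Theorem \ref{thm:B} follows by using \eqref{eq:main} with $\epsilon/M$ in place of $\epsilon$, and subtracting from $\pr(t<\tau_\delta)$.

\subsection{Proof of Theorem \ref{thm:main}}

For $f\in C^\infty(\cS)$, put $\cA f(\alpha)=\cG f(\gamma_\alpha)$. By the chain rule, for any smooth extension of $f$ to $\R^m$,
\[
\cA f=Df[\mathcal V]+\frac12\sum_kD^2f[\mathcal B_k,\mathcal B_k].
\]
So the weak solutions of \eqref{eq:reduced} on $\cS$ are the solutions of the martingale problem for $\cA$. The same calculation in a chart shows that $\cA$ is a second-order operator on $\cS$ with no zeroth-order term. Its coefficients are continuous by Corollary \ref{cor:trace}, and its principal part is positive definite by {\bf F}.

Two classical facts apply to every such operator on a compact connected manifold.
\begin{itemize}
\item Its martingale problem is well posed. The solution is strong Feller, and its transition probabilities charge every nonempty open set (Stroock \& Varadhan \cite[Chapter 7]{SV}, \cite{SV2}, applied in charts). Such a process on a compact space has exactly one invariant probability measure \cite[Chapters 3 and 4]{DPZ2}.
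\item A probability measure $\mu$ with $\mu(\cA f)=0$ for all $f\in C^\infty(\cS)$ is invariant (Echeverr\'ia's theorem \cite[Theorem 4.9.17]{EK}).
\end{itemize}
The first fact gives the first assertion of the theorem.

\emph{Choice of test functions.} By the second fact, for each $\mu\ne P_*$ there is a smooth $f$ with $\mu(\cA f)\neq0$. After multiplying $f$ by a constant, $\mu(\cA f)>3$. The open sets $\{\mu:\mu(\cA f)>3\}$ thus cover the compact set $\{\mu:d(\mu,P_*)\ge\epsilon\}$. Hence there are $f_1,\dots,f_n$ such that
\[
d(\mu,P_*)\ge\epsilon\quad\Longrightarrow\quad\mu(\cA f_i)>3\ \text{ for some }i .
\]
Each function $\cG f_i-(\cA f_i)\circ\pi$ is continuous and vanishes on $\Gamma$. Choose $\delta_\epsilon\le\delta_0$ so that all of them are at most $1$ in absolute value on $\Gamma_{\delta_\epsilon}$. Choose also $q>\max_iq_{f_i}$ and $T_\epsilon>\max\{2\max_i\norm{f_i}_\infty,\,4q\log n\}$.

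\emph{The martingale bound.} Let $\sigma^2t\ge T_\epsilon$. On the event in \eqref{eq:main}, some $i$ satisfies $\int_0^t\cG f_i(X_s)\,ds\ge2t$. For this $i$, formula \eqref{eq:Ito} gives
\[
-\sigma M^{f_i}_t\ge2\sigma^2t-2\norm{f_i}_\infty\ge\sigma^2t .
\]
A continuous martingale with $M_0=0$ and $\langle M\rangle_t\le qt$ satisfies
\begin{equation}\label{eq:Bernstein}
\pr\Big(\sup_{s\le t}M_s\ge a\Big)\le e^{-a^2/(2qt)},\qquad a>0,
\end{equation}
by the maximal inequality for the supermartingale $\exp(\lambda M-\lambda^2\langle M\rangle/2)$ with $\lambda=a/(qt)$. Apply this to each $-M^{f_i}$ with $a=\sigma t$. The event in \eqref{eq:main} then has probability at most
\[
ne^{-\sigma^2t/(2q)}\le e^{-\sigma^2t/(4q)} .
\]
This proves \eqref{eq:main} with $C_\epsilon=\min\{1/(4q),(\log2)/T_\epsilon\}$. For $\sigma^2t<T_\epsilon$ we have $2e^{-C_\epsilon\sigma^2t}\ge1$, which gives the last assertion.\qed

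\begin{rmk}\label{rmk:small}
Theorem 4.2 of \cite{AM} is printed with neither the factor $2$ nor a lower bound on $t$, although its proof ends with the factor $2$ \cite[proof of Lemma 4.7]{AM}. One of the two is necessary. Suppose that $g$ is smooth and $|g(\pi_0)-P_*(g)|>\epsilon$. The event in \eqref{eq:B} then forces $g(\pi_s)$ to move by a fixed amount before time $t$. By \eqref{eq:Ito} and \eqref{eq:Bernstein}, this has probability $o(t)$ as $t\to0$. But for small fixed $\sigma$, the quantity $1-te^{-c\sigma^{-2}\delta^2}-e^{-C_\epsilon\sigma^2t}$ is asymptotic to a positive multiple of $t$.
\end{rmk}

\subsection{Drift on a Circle}

Let $\cS$ be the unit circle in $\R^2$, and write $\pi_t=(\cos\overline\pi_t,\sin\overline\pi_t)$ with $\overline\pi_t$ continuous. Let $\alpha^\perp$ denote $\alpha$ rotated anticlockwise by a right angle, and put $v_*=\int\alpha^\perp\cdot\mathcal V(\alpha)\,P_*(d\alpha)$. We recover the noise-induced drift of \cite[Corollary 4.8]{AM}.

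\begin{cor}
For every $\epsilon>0$ there is $C>0$ such that, for small $\delta$ and all $\sigma,t>0$,
\[
\pr\left(\Big|\frac{\overline\pi_t-\overline\pi_0}{\sigma^2t}-v_*\Big|\ge\epsilon,\ t<\tau_\delta\right)\le4e^{-C\sigma^2t}.
\]
\end{cor}
\begin{proof}
Apply \eqref{eq:Ito} to the two coordinates and use $d\overline\pi_t=\pi_t^\perp\cdot d\pi_t$. This gives $d\overline\pi_t=\sigma^2w(X_t)\,dt+\sigma\,dM_t$, where $\langle M\rangle_t\le Ct$ and $w$ is continuous, with $w(\gamma_\alpha)=\alpha^\perp\cdot\mathcal V(\alpha)$. Choose a Lipschitz $g$ with $|w-g\circ\pi|<\epsilon/4$ on $\Gamma$, and hence on $\Gamma_\delta$ for small $\delta$. On the event in question, either $|\mu_t(g)-P_*(g)|\ge\epsilon/4$ or $|M_t|\ge\epsilon\sigma t/4$. Theorem \ref{thm:main} bounds the probability of the first case, and \eqref{eq:Bernstein} that of the second.
\end{proof}

\appendix
\section{The Exit Time}

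In \cite{AM}, hypothesis \eqref{eq:exit} is justified by comparing $\pi$ with the variational phase and quoting a Hilbert space result of \cite{M}. Here we derive it directly from \eqref{eq:decay} and a Gaussian tail bound for the stochastic convolution.

Fix $T\ge1$ with $C_0e^{-bT/2}\le1/2$, and let
\[
Z_s=\sup_{s\le t\le s+T}\Big\|\int_s^t\Lambda_{t-u}B(X_u)\,dW_u\Big\|_E .
\]
The tail bound is that, for some $C_1,c_1>0$ and uniformly in $s$ and $\sigma$,
\begin{equation}\label{eq:tail}
\pr(Z_s>z)\le C_1e^{-c_1z^2},\qquad z>0 .
\end{equation}

\begin{lemma}
If \eqref{eq:tail} holds, there are $c,t_0>0$ such that \eqref{eq:exit} holds whenever $\delta\le\delta_0$, $t\ge t_0$ and $\rho(X_0)\le\delta/(2C_0^2)$.
\end{lemma}
\begin{proof}
Put $r=\delta/(2C_0^2)$ and $L=\sup_\cU\norm{DN}$. Suppose that $\rho(X_s)\le r$ and $\sigma Z_s\le re^{-LT}/2$. For $u\le T$, as long as $\norm{X_{s+u}-\phi_u(X_s)}_E\le r$, the segment joining these two points lies in $\cU$. Gr\"onwall's inequality then improves the bound to $r/2$. By continuity, the bound $r/2$ holds for all $u\le T$.

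By \eqref{eq:decay}, it follows that $\rho(X_{s+T})\le r$, and that
\[
\norm{X_{s+u}-\gamma_{\pi_{s+u}}}_E\le C_0\,\rho(X_{s+u})\le C_0\big(C_0+\tfrac12\big)r<\delta,\qquad u\le T .
\]
Apply this successively at $s=0,T,2T,\dots$. A union bound gives, for some $c>0$ and all $t\ge t_0=\max\{1,2C_1\}$,
\[
\pr(\tau_\delta\le t)\le(t+1)C_1e^{-2c\sigma^{-2}\delta^2}\le\big(te^{-c\sigma^{-2}\delta^2}\big)^2 .
\]
A probability is at most its square root, so \eqref{eq:exit} follows.
\end{proof}

\begin{lemma}
The bound \eqref{eq:tail} holds in each of the following cases:
\begin{itemize}
\item[(a)] $B$ is constant;
\item[(b)] $E=H$ and $\int_0^Tt^{-2a}K(t)^2\,dt<\infty$ for some $a\in(0,1/2)$, which is the type of condition assumed in \cite{M};
\item[(c)] the setting of Remark \ref{rmk:EX}(b).
\end{itemize}
\end{lemma}
\begin{proof}
In case (a), $Z_s$ is the norm of a Gaussian element of $C([0,T];E)$ whose law does not depend on $s$ or $\sigma$. Fernique's theorem gives \eqref{eq:tail}.

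For the other cases we use the factorization formula \cite[Section 5.3]{DPZ}: for a constant $c_a$,
\[
\int_s^t\Lambda_{t-u}B(X_u)\,dW_u=c_a\int_s^t(t-r)^{a-1}\Lambda_{t-r}G_r\,dr,\qquad
G_r=\int_s^r(r-u)^{-a}\Lambda_{r-u}B(X_u)\,dW_u .
\]
In case (b), the Burkholder--Davis--Gundy inequality gives $\norm{G_r}_{L^p(\Omega;H)}\le C\sqrt p$ for $p\ge2$. For fixed $\ell>1/a$, H\"older's inequality gives $Z_s\le C\norm G_{L^\ell(s,s+T;H)}$.

In case (c), take $a=1/5$ and $\ell=8$. The heat kernel has squared $L^2$ norm at most $Ct^{-1/2}$, so $\norm{G_r(y)}_{L^p(\Omega)}\le C\sqrt p$ for every $y\in\T$. Since $\norm{\Lambda_t}_{L^8\to E}\le Ct^{-1/16}$, H\"older's inequality gives $Z_s\le C\norm G_{L^8([s,s+T]\times\T)}$.

In both cases Minkowski's inequality yields $\norm{Z_s}_{L^p(\Omega)}\le C\sqrt p$ for all $p\ge\ell$. Markov's inequality, with $p$ a small multiple of $z^2$, gives \eqref{eq:tail}.
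\end{proof}

\end{document}
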